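\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{leftmargin=*,label=\roman*),ref=\roman*)}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{examples}[proposition]{Examples}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\C}{\mathcal C}
\newcommand{\QF}{\mathsf Q}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
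\newcommand{\Sph}{\mathbb S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\V}{\mathrm V}
\newcommand{\D}{\mathrm D}
\newcommand{\Bil}{\mathrm B}
\newcommand{\EM}{\mathrm H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Cath}{\mathrm{Cat}^{\mathrm h}_\infty}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm p}_\infty}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Funx}{\operatorname{Fun}^{\mathrm{ex}}}
\newcommand{\Funh}{\operatorname{Fun}^{\mathrm{h}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\fib}{fib}
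\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title{Weighted limits of Poincaré $\infty$-categories:\\ a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle showed that Poincaré $\infty$-categories are closed, among hermitian $\infty$-categories, under limits, colimits, and tensors and cotensors with face posets of finite simplicial complexes. We determine all operations of this kind.

For an arbitrary small $\infty$-category $\I$ we show that tensoring with $\I$ preserves Poincaré $\infty$-categories if and only if cotensoring does. This happens exactly when $\I$ is built from cells whose boundaries are homology spheres satisfying Poincaré duality over $\I$, and a family of Wall finiteness obstructions vanishes. The last condition is not redundant. We then characterise the weights whose weighted limits and colimits preserve Poincaré $\infty$-categories. For finite categories and for arbitrary posets the answer is purely combinatorial, and extends Aoki's characterisation of the finite posets which satisfy Verdier duality.
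\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Poincaré duality on a triangulated manifold is assembled from local pieces: every closed simplex is a manifold with boundary, and the Lefschetz dualities of the simplices fit together along their faces. Ranicki~\cite{Ran} turned this observation into algebra by spreading chain complexes with forms over a simplicial complex, and based his treatment of the assembly map in L-theory on it.

Lurie~\cite{Lur} recast this theory in terms of stable $\infty$-categories, and the resulting formalism was developed systematically in~\cite{CDH}. A \emph{hermitian $\infty$-category} is a small stable $\infty$-category $\C$ with a quadratic functor $\QF\colon\C^\op\to\Sp$. It is \emph{Poincaré} if the bilinear part of $\QF$ is represented by a perfect duality. Spreading out now becomes a categorical operation. For every small $\infty$-category $\I$ there are a \emph{tensor} $(\C,\QF)_\I$ and a \emph{cotensor} $(\C,\QF)^\I$, the latter consisting of the diagrams $\I\to\C$. These are always hermitian $\infty$-categories, but L-theory and Grothendieck--Witt theory ask for Poincaré ones. In this paper we determine for which $\I$, and more generally for which weighted limits and colimits, the Poincaré property is preserved.

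\subsection*{Background}

The structure theory of~\cite[\S6]{CDH} contains two closure theorems for the subcategory $\Catp\subseteq\Cath$ of Poincaré $\infty$-categories and duality preserving functors. It is closed under all small limits and colimits \cite[6.1.4]{CDH}, and hence under tensors and cotensors with $\infty$-groupoids. It is also closed under tensors and cotensors with the face poset of a finite simplicial complex, ordered by reverse inclusion \cite[6.6.1]{CDH}, a result going back to \cite[Lecture 19]{Lur}. Some restriction on $\I$ is needed, since already $\I=\Delta^1$ fails. The conditions for tensors and for cotensors are shown in \cite[6.5.12]{CDH} to agree when $\I$ is finite and has finite mapping spaces.

The underlying phenomenon is a form of Verdier duality. Curry~\cite{Cur} established it for sheaves on regular CW complexes. The earlier result closest to ours is due to Aoki \cite[Theorem A]{Aok}: a \emph{finite poset} $P$ satisfies Verdier duality if and only if every $P_{<p}$ is Gorenstein*. Aoki also gives a sufficient condition for locally finite posets. For general $\infty$-categories the relevant self-duality property was singled out by Naef and Safronov \cite[Definition 2.6]{NS}, who say that such an $\infty$-category \emph{admits duality}.

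\subsection*{Main results}

For an object $i$ of a small $\infty$-category $\I$, define the \emph{boundary} $\partial i\subseteq\I_{i/}$ to be the full subcategory spanned by the non-invertible arrows out of $i$. In a face poset, $\I_{i/}$ is a closed simplex and $\partial i$ is its boundary. We call an $\infty$-category a \emph{homology $n$-sphere}, for $n\geq-1$, if its realisation has the integral homology of $S^n$, where $S^{-1}=\emptyset$. For $n\ge 0$, a \emph{fundamental class} is a generator of its reduced $n$-th homology group. Consider the following conditions on $\I$.

\begin{enumerate}[label=(P\arabic*),ref=(P\arabic*)]
\item\label{P1} Every boundary $\partial i$ is a homology sphere, say of dimension $d(i)-1$, and $d(i)>d(j)$ for every non-invertible arrow $i\to j$.
\item\label{P2} For every $i$ with $d(i)>0$ and every functor $A\colon\Ho(\I)\to\Ab$, cap product with a fundamental class gives isomorphisms
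\[
H^n(\partial i;A)\longrightarrow H_{d(i)-1-n}(\partial i;A),\qquad n\in\ZZ .
\]
\item\label{P3} For all $i,j$, the $\Sph[\Aut(j)]$-module $\Sigma^\infty_+\Map(i,j)$ is finite, that is, it lies in the stable subcategory generated by the free module of rank one.
\end{enumerate}

We call $\I$ a \emph{Poincaré shape} if it satisfies all three.

\begin{introthm}\label{thmA}
For a small $\infty$-category $\I$ the following are equivalent:
\begin{enumerate}
\item $(\C,\QF)_\I$ is Poincaré for every Poincaré $\infty$-category $(\C,\QF)$;
\item $(\C,\QF)^\I$ is Poincaré for every Poincaré $\infty$-category $(\C,\QF)$;
\item $\I$ is a Poincaré shape.
\end{enumerate}
Moreover, $(\C,\QF)^\I$ is Poincaré for every idempotent complete Poincaré $\infty$-category $(\C,\QF)$ if and only if $\I$ satisfies \ref{P1} and \ref{P2}.
\end{introthm}

Nothing is assumed about $\I$. In particular, it is part of the conclusion that all endomorphisms in $\I$ are invertible and that a dimension function exists. We shall also see that \ref{P1} and \ref{P2} force the modules in \ref{P3} to be perfect. Condition \ref{P3} is therefore the vanishing of a Wall finiteness obstruction in each $\widetilde{\mathrm K}_0(\ZZ[\pi_0\Aut(j)])$. These obstructions can be non-zero, see Example~\ref{ex:swan}.

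Limits and cotensors are the two extreme cases of the limit $\lim^W$ weighted by a functor $W\colon\J\to\Cat$, and dually for colimits. Call a functor $\alpha\colon\I\to\I'$ \emph{cell-like} if
\[
H_*(\I_{i/};A)\longrightarrow H_*(\I'_{\alpha(i)/};A)
\]
is an isomorphism for every $i\in\I$ and every $A\colon\Ho(\I')\to\Ab$.

\begin{introthm}\label{thmB}
Let $\J$ be a small $\infty$-category and $W\colon\J\to\Cat$ a functor. The following are equivalent, where weighted limits and colimits are formed in $\Cath$:
\begin{enumerate}
\item $\colim^W X$ is Poincaré for every diagram $X\colon\J^\op\to\Catp$;
\item $\lim^W X$ is Poincaré for every diagram $X\colon\J\to\Catp$;
\item $W$ sends objects to Poincaré shapes and arrows to cell-like functors.
\end{enumerate}
In this case both constructions send maps of diagrams in $\Catp$ to Poincaré functors.
\end{introthm}

This is the optimal common extension of the two closure theorems of~\cite{CDH}, the first of which is an input to the proof.

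For many ordinary categories the cap product condition can be replaced by a combinatorial one. For a non-invertible arrow $f$, let $K_f$ be the category of factorisations of $f$ into two non-invertible arrows. In a poset this is an open interval.

\begin{introthm}\label{thmC}
Let $\I$ be an ordinary category in which every automorphism has finite order, for example a finite category or an arbitrary poset. Then $\I$ is a Poincaré shape if and only if:
\begin{enumerate}[label=\alph*),ref=\alph*)]
\item\label{Ca} every $\I_{i/}$ has finitely many isomorphism classes and no non-trivial automorphisms; and
\item\label{Cb} every $\partial i$ is a homology sphere, say of dimension $d(i)-1$, and $K_f$ is a homology sphere of dimension $d(i)-d(j)-2$ for every non-invertible $f\colon i\to j$.
\end{enumerate}
\end{introthm}

For a finite poset these conditions are Aoki's, for $P=\I^\op$, and Theorem~\ref{thmC} is then a hermitian reformulation of his theorem.

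\subsection*{Organisation of the paper}

In \S\ref{sec:verdier} we show that a Verdier functor $\Fun(\I,\Sp)\to\Fun(\I^\op,\Sp)$ is an equivalence if and only if \ref{P1} and \ref{P2} hold. This is the main step. Up to passing to opposites, it classifies the $\infty$-categories which admit duality in the sense of~\cite{NS}. In \S\ref{sec:tensors} we deduce Theorem~\ref{thmA}, and in \S\ref{sec:weights} Theorem~\ref{thmB}. In \S\ref{sec:examples} we prove Theorem~\ref{thmC} and give examples which separate the various conditions.

\subsection*{Conventions}

We write $\hom$ for mapping spectra, $\Sp^\I=\Fun(\I,\Sp)$ with its pointwise tensor product, and $|L|$ for the realisation of an $\infty$-category $L$. Constant functors are denoted by their value. For a functor $A\colon L\to\Ab$ we put $H_n(L;A)=\pi_n\colim_L\EM A$ and $H^n(L;A)=\pi_{-n}\lim_L\EM A$, and coefficients are restricted along evident functors without mention. A class in $H^n(L;A)$ is a map $\ZZ\to\Sigma^nA$ of functors from $L$ to the derived $\infty$-category of $\ZZ$. Its cap product with $c\in H_m(L;\ZZ)$ is the image of $c$ under the induced map on colimits. Left Kan extension along the inclusion of a cosieve, and right Kan extension along the inclusion of a sieve, are both extension by zero.

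\section{Verdier duality for diagrams of spectra}\label{sec:verdier}

In this section we fix a small $\infty$-category $\I$ and study its Verdier functor, defined in \S\ref{sub:functor}. When this functor is an equivalence we recover a cell structure on $\I$ in two steps: we exclude retracts in \S\ref{sub:retracts}, and construct the dimension function in \S\ref{sub:cells}. In \S\ref{sub:duality} we identify the remaining condition with \ref{P2}, and in \S\ref{sub:finite} we treat finite objects.

\subsection{The Verdier functor}\label{sub:functor}

Write $\int=\colim_\I\colon\Sp^\I\to\Sp$, and put
\[
h^i=\Sigma^\infty_+\Map(i,-)\in\Sp^\I,\qquad h_i=\Sigma^\infty_+\Map(-,i)\in\Sp^{\I^\op}.
\]
These are compact generators. An object is \emph{finite} if it lies in the stable subcategory which they generate, no retracts being added. Restriction along $i\mapsto h^i$ identifies the colimit preserving functors $\Sp^\I\to\Sp$ with $\Sp^{\I^\op}$. Under this identification $h_i$ is evaluation at $i$.

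\begin{definition}
The \emph{Verdier functor} $\V\colon\Sp^\I\to\Sp^{\I^\op}$ sends $G$ to the functor $F\mapsto\int F\otimes G$.
\end{definition}

The functor $\V$ preserves colimits. If $p\colon E\to\I$ is a left fibration, then the left Kan extension $p_!$ is computed by colimits over the fibres, so the projection formula $p_!(G\otimes p^*F)\simeq p_!G\otimes F$ holds. For $E=\I_{i/}$ we have $p_!\Sph=h^i$, and thus
\begin{equation}\label{eq:V}
\V G\simeq\colim_{k\in\I}G(k)\otimes h_k,\qquad (\V G)(i)\simeq\colim_{\I_{i/}}G .
\end{equation}

\begin{theorem}\label{thm:verdier}
The functor $\V$ is an equivalence if and only if $\I$ satisfies \ref{P1} and \ref{P2}.
\end{theorem}

The proof is completed at the end of \S\ref{sub:duality}.

\subsection{Absence of retracts}\label{sub:retracts}

The following argument is modelled on the theory of Hopf modules of Larson and Sweedler~\cite{LS}.

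\begin{proposition}\label{prop:retracts}
If $\V$ is an equivalence, then every split monomorphism in $\I$ is invertible.
\end{proposition}

\begin{proof}
Fix $i\in\I$ and let $\delta=\V^{-1}(h_i)$. Thus there are equivalences $\varepsilon_G\colon\int G\otimes\delta\simeq G(i)$, natural in $G$. For $F\in\Sp^\I$, both $\V(F\otimes\delta)$ and $\V(F(i)\otimes\delta)$ are identified with the functor $G\mapsto G(i)\otimes F(i)$, by $\varepsilon_{G\otimes F}$ and by $\varepsilon_G\otimes F(i)$ respectively. Since $\V$ is fully faithful we obtain equivalences
\[
\theta_F\colon F\otimes\delta\longrightarrow F(i)\otimes\delta,
\]
natural in $F$. The map $\theta_\Sph$ is homotopic to the identity, and $\theta_{F\otimes F'}$ is homotopic to the composite
\[
F\otimes F'\otimes\delta\xrightarrow{\ \theta_{F'}\ }F\otimes F'(i)\otimes\delta\xrightarrow{\ \theta_F\ }F(i)\otimes F'(i)\otimes\delta .
\]
Indeed, after applying $\int G\otimes-$ and composing with $\varepsilon_G$, both become $\varepsilon_{G\otimes F\otimes F'}$, naturally in $G$.

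The object $\delta$ is non-zero and compact, because $h_i$ is. Being a retract of a finite object, it takes bounded below values. So there are a field $k$ and an integer $n$ for which the functor $M=H_n(\delta(-);k)$, from $\Ho(\I)$ to $k$-vector spaces, is non-zero. Taking $F=\Sigma^\infty_+X$ for a functor $X\colon\Ho(\I)\to\mathrm{Set}$ yields isomorphisms
\[
\theta\colon k[X(j)]\otimes_kM(j)\longrightarrow k[X(i)]\otimes_kM(j),
\]
natural in $X$ and $j$. Write $[a,b]$ for the set of morphisms in $\Ho(\I)$. For $X=[j,-]$ define endomorphisms $p_f$ of $M(j)$ by $\theta(\id_j\otimes v)=\sum_{f\in[j,i]}f\otimes p_f(v)$. Naturality in $X$ gives
\[
\theta(x\otimes v)=\sum_{f\in[j,i]}f_*x\otimes p_f(v)
\]
for all $X$ and $x\in X(j)$. The formula for $\theta_\Sph$ says that $\sum_fp_f=\id$. The formula for $\theta_{F\otimes F'}$, evaluated on $(\id_j,\id_j)\otimes v$, says that
\[
\sum_f(f,f)\otimes p_f(v)=\sum_{f,g}(f,g)\otimes p_fp_g(v).
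\]
Hence the $p_f$ are the projections of a decomposition $M(j)=\bigoplus_fM(j)_f$, and $\theta$ is the direct sum of the maps $k[X(f)]\otimes M(j)_f$. Since $\theta$ is bijective, $M(j)_f\neq0$ implies that $X(f)$ is bijective for every $X$. By the Yoneda lemma, $p_f=0$ unless $f$ is invertible. In particular $M$ vanishes on objects not equivalent to $i$, and so $M(i)\neq0$.

Now let $s\colon i\to j$ be a split monomorphism. Choose $0\neq v\in M(i)_f$ for some $f\in[i,i]$, necessarily invertible. Then $s_*v\neq0$. Naturality of $\theta$ with respect to $s$, for $X=[i,-]$ and the element $\id_i\otimes v$, reads
\[
\sum_{g\in[j,i]}gs\otimes p_g(s_*v)=f\otimes s_*v .
\]
Thus $gs=f$ for some invertible $g$, and $s$ is invertible.
\end{proof}

\subsection{Cells and their dimensions}\label{sub:cells}

Throughout this subsection we assume that every split monomorphism in $\I$ is invertible. This holds if $\V$ is an equivalence, and it also holds under \ref{P1}. A composite in $\I$ is then invertible only if both factors are. So $\partial i$ is a cosieve in $\I_{i/}$, whose complement consists of the initial objects.

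\begin{construction}\label{cons:cells}
Fix $i$, and let $\ell\colon\partial i\to\I_{i/}$ be the inclusion and $p\colon\I_{i/}\to\I$ the projection. The functor $e=\cof[\ell_!\Sph\to\Sph]$ on $\I_{i/}$ has value $\Sph$ on the initial objects and vanishes on $\partial i$. We put
\[
s^i=p_!e\in\Sp^\I,\qquad T_i=\colim e\simeq\cof\big[\Sigma^\infty_+|\partial i|\to\Sph\big].
\]
If $N^i\subseteq\Map(i,-)$ denotes the subfunctor of non-invertible arrows, there is a cofibre sequence
\begin{equation}\label{eq:cell}
\Sigma^\infty_+N^i\longrightarrow h^i\longrightarrow s^i .
\end{equation}
Thus $s^i(j)\simeq\Sigma^\infty_+\Iso(i,j)$, where $\Iso$ denotes the space of equivalences. The spectrum $T_i$ is connective, and $T_i\simeq\Sph^d$ if and only if $\partial i$ is a homology $(d-1)$-sphere.
\end{construction}

For $G\colon\I_{i/}\to\Sp$, passing to colimits defines a map
\[
\gamma_G\colon\hom(e,G)\longrightarrow\hom(T_i,\colim G).
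\]

\begin{lemma}\label{lem:Vs}
There is an equivalence $\V(s^i)\simeq T_i\otimes h_i$, natural as $i$ varies in the groupoid core of $\I$. Under it, the map $\hom(s^i,F)\to\hom(\V s^i,\V F)$ induced by $\V$ is identified with $\gamma_{p^*F}$.
\end{lemma}

\begin{proof}
The canonical map $F(i)\to p^*F$ is an equivalence on initial objects. Hence $e\otimes F(i)\to e\otimes p^*F$ is an equivalence, and on colimits we obtain
\[
T_i\otimes F(i)\simeq\colim(e\otimes p^*F)\simeq\textstyle\int s^i\otimes F,
\]
naturally in $F$ and in equivalences of $i$. This is the first claim.

In the second claim both maps are natural transformations $\hom(s^i,F)\to\hom(T_i,(\V F)(i))$, so it suffices to compare the images of the identity of $s^i$. These are the two maps
\[
\begin{aligned}
\colim(e\otimes\Sph)&\to\colim(e\otimes p^*p_!\Sph)\simeq\textstyle\int p_!e\otimes p_!\Sph,\\
\colim(e\otimes\Sph)&\to\colim(p^*p_!e\otimes\Sph)\simeq\textstyle\int p_!e\otimes p_!\Sph
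\end{aligned}
\]
given by the unit of $p_!\dashv p^*$ and the projection formula. Both are obtained by applying $\int$ to the oplax monoidal structure map $p_!(e\otimes\Sph)\to p_!e\otimes p_!\Sph$.
\end{proof}

\begin{proposition}\label{prop:P1}
If $\V$ is an equivalence, then $\I$ satisfies \ref{P1}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Vs} we have $s^i\simeq T_i\otimes\V^{-1}(h_i)$. Restrict along $\mathrm B\!\Aut(i)\to\I$ and take colimits. The left hand side becomes $\Sph[\Aut(i)]_{\mathrm h\Aut(i)}\simeq\Sph$, so $T_i$ is an invertible spectrum. As it is connective, $T_i\simeq\Sph^{d(i)}$ with $d(i)\geq0$.

It remains to show that non-invertible arrows decrease $d$. Fix $j$, put $\Gamma=\Aut(j)$, and consider
\[
Y=(\EM\FF_2\otimes s^j)_{\mathrm h\Gamma}\in\Sp^\I .
\]
Its value is $\EM\FF_2$ on objects equivalent to $j$, and zero elsewhere. The action of $\Gamma$ on $\EM\FF_2\otimes T_j$ is trivial, because the $\EM\FF_2$-module $\Sigma^{d(j)}\EM\FF_2$ has a contractible space of automorphisms. Lemma~\ref{lem:Vs} therefore gives $\V Y\simeq\Sigma^{d(j)}\EM\FF_2\otimes(h_j)_{\mathrm h\Gamma}$. Since $\V$ is fully faithful,
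\begin{equation}\label{eq:ext}
\pi_m\hom(s^i,Y)\cong H_{m+d(i)-d(j)}\big(\Map(i,j)_{\mathrm h\Gamma};\FF_2\big).
\end{equation}
On the other hand, the terms of \eqref{eq:cell} are connective and $Y$ is discrete. So the left hand side of \eqref{eq:ext} vanishes for $m>0$, and injects into $\pi_0Y(i)$ for $m=0$.

If $i$ is not equivalent to $j$, the left hand side thus vanishes for all $m\geq0$. If there is an arrow $i\to j$, the right hand side is non-zero for $m=d(j)-d(i)$, whence $d(i)>d(j)$. If $i=j$, then taking $m=0$ shows that $\Map(j,j)_{\mathrm h\Gamma}$ is connected. Every endomorphism of $j$ is therefore invertible, and there are no non-invertible arrows between equivalent objects.
\end{proof}

\subsection{Poincaré duality for boundaries}\label{sub:duality}

Let $L$ be a homology $m$-sphere with $m\geq0$. The fibre of $\Sigma^\infty_+|L|\to\Sph$ is a map $c\colon\Sph^m\to\Sigma^\infty_+|L|=\colim_L\Sph$ which represents a fundamental class. For $G\in\Sp^L$ it induces a map
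\[
\kappa_G\colon\lim G=\hom(\Sph,G)\longrightarrow\hom(\Sigma^\infty_+|L|,\colim G)\xrightarrow{\ c^*\ }\Sigma^{-m}\colim G .
\]
For $G=\EM A$ this is the cap product on homotopy groups.

\begin{lemma}\label{lem:postnikov}
Let $q\colon L\to\I$ be a functor. If $\kappa_{q^*\EM A}$ is an equivalence for every $A\colon\Ho(\I)\to\Ab$, then $\kappa_{q^*F}$ is an equivalence for every $F\in\Sp^\I$. Moreover, $\kappa_G$ is always an equivalence when $G$ is constant.
\end{lemma}

\begin{proof}
By exactness the first claim holds for $F$ with homotopy groups in a bounded range of degrees. If $F$ is connective, both source and target take $F$ to the limit of their values on the $\tau_{\leq n}F$; for the target this is because colimits preserve connectivity. If $F$ is coconnective, both take $F$ to the colimit of their values on the $\tau_{\geq-n}F$; for the source this is because limits preserve coconnectivity. A general $F$ is an extension of these two cases.

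For the second claim apply the first to $L\to\ast$. For a constant abelian group $A$ and $m>0$, the cap product is the identity of $A$ up to sign in degrees $0$ and $m$, and all other groups vanish. For $m=0$ it is the automorphism $(a,b)\mapsto\pm(a,-b)$ of $A^2$.
\end{proof}

\begin{lemma}\label{lem:cap}
Assume \ref{P1}. Then \ref{P2} holds if and only if $\hom(s^i,F)\to\hom(\V s^i,\V F)$ is an equivalence for all $i\in\I$ and $F\in\Sp^\I$.
\end{lemma}

\begin{proof}
Fix $i$ and use the notation of Construction~\ref{cons:cells}. If $d(i)=0$ then $\I_{i/}\simeq\ast$ and $\gamma$ is an equivalence. Let $d(i)>0$. By Lemmas~\ref{lem:Vs} and~\ref{lem:postnikov} it suffices to show, for $G\colon\I_{i/}\to\Sp$, that $\gamma_G$ is an equivalence if and only if $\kappa_{\ell^*G}$ is.

Let $X$ be the value of $G$ at the initial object. The cofibre of $X\to G$ vanishes there, so we have a cofibre sequence
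\[
X\longrightarrow G\longrightarrow\ell_!G',\qquad G'=\cof[X\to\ell^*G].
\]
The map $\gamma_X$ is an equivalence since $\I_{i/}$ is weakly contractible, and $\kappa_X$ is one by Lemma~\ref{lem:postnikov}. It thus suffices to compare $\gamma_{\ell_!G'}$ with $\kappa_{G'}$. We have $\hom(\Sph,\ell_!G')=0$, as this is the value at the initial object. So the boundary map $e\to\Sigma\ell_!\Sph$ induces an equivalence $\Sigma^{-1}\lim G'\simeq\hom(e,\ell_!G')$. The colimit of this boundary map is $\Sigma c$. Hence $\gamma_{\ell_!G'}$ is identified with $\Sigma^{-1}\kappa_{G'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:verdier}]
If $\V$ is an equivalence, then \ref{P1} holds by Propositions~\ref{prop:retracts} and~\ref{prop:P1}, and \ref{P2} by Lemma~\ref{lem:cap}.

Conversely, assume \ref{P1} and \ref{P2}. If $\hom(s^i,F)=0$ for all $i$, then $F(i)\simeq\lim_{\partial i}F$ for all $i$, and $F=0$ by induction on $d(i)$. So the $s^i$ generate $\Sp^\I$ under colimits and desuspensions. Since $\V$ preserves colimits, Lemma~\ref{lem:cap} shows that it is fully faithful. Its essential image is then closed under colimits and desuspensions, and contains $\V(s^i)\simeq\Sigma^{d(i)}h_i$ for all $i$. Hence $\V$ is an equivalence.
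\end{proof}

\subsection{The finiteness obstruction}\label{sub:finite}

As for spaces (compare~\cite{Bro}), Poincaré duality implies a finiteness property.

\begin{proposition}\label{prop:finite}
Assume \ref{P1} and \ref{P2}. For each $i$, the $\Sph[\Aut(j)]$-modules $\Sigma^\infty_+\Map(i,j)$ are perfect, and they vanish for all but finitely many equivalence classes of $j$. Furthermore, the following are equivalent:
\begin{enumerate}
\item $\I$ satisfies \ref{P3};
\item $\V(h^i)$ is finite for every $i$;
\item $\V$ restricts to an equivalence between the finite objects of $\Sp^\I$ and of $\Sp^{\I^\op}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal S\subseteq\Sp^\I$ be the stable subcategory generated by the $s^j$. By Theorem~\ref{thm:verdier} and Lemma~\ref{lem:Vs} it is the preimage of the finite objects under the equivalence $\V$. In particular the compact object $h^i$ is a retract of an object of $\mathcal S$.

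The \emph{support} of $F\in\Sp^\I$ is the set of equivalence classes of objects on which it is non-zero. We claim that $F\in\mathcal S$ if and only if $F$ has finite support and each $F(j)$ is a finite $\Sph[\Aut(j)]$-module; and that $F$ then lies in the stable subcategory generated by the $s^j$ with $j$ in its support. Each $s^j$ has these two properties, so they are necessary.

For the converse, the objects of dimension at least $d(j)$ form a sieve in $\I$, in which $\mathrm B\!\Aut(j)$ is a cosieve. Restriction therefore identifies the functors supported on $j$ with $\Sph[\Aut(j)]$-modules, and $s^j$ with the free module. Now choose $j$ of minimal dimension in the support of $F$. Restrict $F$ to the cosieve consisting of the objects equivalent to $j$ or of smaller dimension, and extend by zero. This gives a map $F'\to F$ which is an equivalence at $j$, with $F'$ supported on $j$. So $F'$ lies in the stable subcategory generated by $s^j$, and the claim follows by induction on the size of the support.

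The claim gives the first assertion, and the equivalence of i) and ii), both of which say that all $h^i$ lie in $\mathcal S$. Clearly iii) implies ii). Assuming i), to obtain iii) we must show that each $s^i$ is finite. By the claim, $\Sigma^\infty_+N^i$ lies in the stable subcategory generated by the $s^j$ with $d(j)<d(i)$. We conclude by \eqref{eq:cell} and induction on $d(i)$.
\end{proof}

\section{Tensors and cotensors}\label{sec:tensors}

In this section we prove Theorem~\ref{thmA}. After collecting the results we need from~\cite{CDH} in \S\ref{sub:recollections}, we express the dualities of tensors and cotensors through the Verdier functor in \S\ref{sub:classification}.

\subsection{Recollections}\label{sub:recollections}

A hermitian $\infty$-category $(\C,\QF)$ with bilinear part $\Bil$ is Poincaré if and only if $\Bil(x,y)\simeq\hom(x,\D y)$ for an equivalence $\D\colon\C^\op\to\C$ \cite[1.2.9]{CDH}. A hermitian functor $f$ between Poincaré $\infty$-categories induces a transformation $\tau\colon f\D\to\D f$, and is \emph{Poincaré} if $\tau$ is an equivalence. For every small stable $\C$ there is a Poincaré $\infty$-category $\Hyp(\C)$ with underlying $\infty$-category $\C\times\C^\op$ \cite[\S2.2]{CDH}. We use boldface letters for hermitian $\infty$-categories, and rely on the following facts.

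\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
\item\label{R1} Both $\Cath$ and $\Catp$ have small limits and colimits, and the inclusion preserves them. A limit is computed on underlying $\infty$-categories, and carries the limit of the restricted quadratic functors \cite[6.1.2--6.1.4]{CDH}.
\item\label{R2} The $\infty$-category $\Cath$ is closed symmetric monoidal. Its unit $\one$ is the $\infty$-category $\Sp^{\mathrm f}$ of finite spectra, with a Poincaré structure whose duality is Spanier--Whitehead duality. The tensor product and the internal mapping object $\Funx$ restrict to $\Catp$. Hermitian objects of $\Funx(\bA,\bB)$ are hermitian functors, and they form an $\infty$-category $\Funh(\bA,\bB)$. For $\bA,\bB$ Poincaré, the Poincaré objects are the Poincaré functors \cite[5.2.7 and \S6.2]{CDH}.
\item\label{R3} The cotensor $(\C,\QF)^\I$ has underlying $\infty$-category $\Fun(\I,\C)$ and bilinear part $\lim_{i\in\I^\op}\Bil(\varphi(i),\varphi'(i))$. It is functorial in $\I$ by restriction, and $\Funh(\bA,\bB^\I)\simeq\Fun(\I,\Funh(\bA,\bB))$ \cite[6.3.2, 6.3.10, 6.3.12]{CDH}.
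\item\label{R4} The tensor $(\C,\QF)_\I$ has as underlying $\infty$-category the stable subcategory of $\Fun(\I^\op,\Pro(\C))$ generated by the right Kan extensions of objects of $\C$ along the inclusions $\{i\}\to\I^\op$. Its bilinear part is $\colim_{i\in\I}\Bil(\varphi(i),\varphi'(i))$, with $\Bil$ extended to $\Pro(\C)^\op$ by filtered colimits \cite[6.4.1, 6.4.3]{CDH}.
\item\label{R5} There are natural equivalences $\bA_\I\simeq\bA\otimes\one_\I$ and $\Funx(\bA_\I,\bB)\simeq\Funx(\bA,\bB)^\I$. In particular $\bB^\I\simeq\Funx(\one_\I,\bB)$ \cite[6.4.6, 6.4.7]{CDH}.
\end{enumerate}

\subsection{Classification of Poincaré shapes}\label{sub:classification}

\begin{lemma}\label{lem:unit}
If $\I$ is a Poincaré shape, then $\one_\I$ is Poincaré.
\end{lemma}

\begin{proof}
Spanier--Whitehead duality identifies $\Pro(\Sp^{\mathrm f})^\op$ with $\Sp$. By \ref{R4}, the opposite of the underlying $\infty$-category of $\one_\I$ becomes the subcategory $\mathcal F\subseteq\Sp^\I$ of finite objects, and the bilinear part becomes $(F,G)\mapsto\int F\otimes G$. Exact functors $\mathcal F\to\Sp$ are the same as objects of $\Sp^{\I^\op}$. The Yoneda embedding $\mathcal F^\op\to\Sp^{\I^\op}$ sends $h^i$ to $h_i$, so it is an equivalence onto the finite objects. The functor $\int-\otimes G$ corresponds to $\V G$. By Proposition~\ref{prop:finite} it is therefore representable, and the resulting functor $\mathcal F\to\mathcal F^\op$ is an equivalence.
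\end{proof}

To treat cotensors, let $\C$ be a small stable $\infty$-category. For $\varphi\colon\I\to\C$ and $\psi\colon\I^\op\to\C$ put
\[
\beta_\C(\varphi,\psi)=\lim_{i\in\I^\op}\hom(\varphi(i),\psi(i)),\qquad
\V_\C\varphi=\colim_{k\in\I}\varphi(k)\otimes h_k\in\Fun(\I^\op,\Ind(\C)).
\]
Then $\beta_\C(\varphi,\psi)\simeq\hom(\V_\C\varphi,\psi)$. If $\widetilde\varphi\colon\Sp^{\I^\op}\to\Ind(\C)$ denotes the colimit preserving extension of $\varphi$, then \eqref{eq:V} gives
\begin{equation}\label{eq:VC}
(\V_\C\varphi)(i)\simeq\colim_{\I_{i/}}\varphi\simeq\widetilde\varphi(\V h^i).
\end{equation}
Call $\beta_\C$ \emph{perfect} if each $\beta_\C(\varphi,-)$ is corepresentable in $\Fun(\I^\op,\C)$, and the resulting functor $\Fun(\I,\C)\to\Fun(\I^\op,\C)$ is an equivalence.

If $(\C,\QF)$ is Poincaré, the bilinear part of $(\C,\QF)^\I$ is $\beta_\C(\varphi,\D\varphi')$ by \ref{R3}. So $(\C,\QF)^\I$ is Poincaré if and only if $\beta_\C$ is perfect. The pairing $\beta_{\C\times\C'}$ is the direct sum of $\beta_\C$ and $\beta_{\C'}$, and is perfect exactly when both summands are. In particular, $\beta_\C$ is perfect whenever $\Hyp(\C)^\I$ is Poincaré.

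\begin{proposition}\label{prop:beta}\
\begin{enumerate}
\item The pairing $\beta_\C$ is perfect for every idempotent complete $\C$ if and only if $\V$ is an equivalence.
\item If $\beta_\C$ is perfect for every $\C$, then $\I$ is a Poincaré shape.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Suppose that $\V$ is an equivalence and that $\C$ is idempotent complete. Then $\Fun(\I,\C)$ and $\Fun(\I^\op,\C)$ are the $\infty$-categories of exact functors to $\C$ from the compact objects of $\Sp^{\I^\op}$ and of $\Sp^\I$, respectively. By \eqref{eq:VC}, $\V_\C$ is precomposition with $\V$. It is thus an equivalence between them.

Conversely, let $\C$ be the $\infty$-category of $\lambda$-compact spectra, for an uncountable regular cardinal $\lambda$ such that all $\I_{i/}$ are essentially $\lambda$-small. It is idempotent complete. By \eqref{eq:V}, $\V$ sends $\Fun(\I,\C)$ to $\Fun(\I^\op,\C)$, and $\V\varphi$ corepresents $\beta_\C(\varphi,-)$. So $\V$ restricts to an equivalence between these subcategories. As $\lambda$ grows they exhaust $\Sp^\I$ and $\Sp^{\I^\op}$, and hence $\V$ is an equivalence.

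ii) By i) and Theorem~\ref{thm:verdier}, conditions \ref{P1} and \ref{P2} hold. Let $\C\subseteq\C^\natural\subseteq\Sp^{\I^\op}=\Ind(\C)$ be the finite and the compact objects, and let $\varphi(k)=h_k$. Then $(\V_\C\varphi)(i)=\V h^i$ lies in $\C^\natural$. By assumption there is a map $\V_\C\varphi\to\chi$, with $\chi\in\Fun(\I^\op,\C)$, which induces an equivalence on $\hom(-,\psi)$ for every $\psi\in\Fun(\I^\op,\C)$.

If $x\oplus x'\in\C$, then $x\oplus\Sigma x$ is the cofibre of the projector onto $x'$, and so lies in $\C$. Every $\psi\colon\I^\op\to\C^\natural$ is therefore a retract of a $\C$-valued functor, namely $\psi\oplus\Sigma\psi$. It follows that $\V_\C\varphi\to\chi$ is an equivalence. Thus every $\V h^i$ is finite, and \ref{P3} holds by Proposition~\ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Lemma~\ref{lem:unit}, together with \ref{R2} and \ref{R5}, shows that iii) implies i). If i) holds then $\one_\I$ is Poincaré, and ii) follows from \ref{R2} and \ref{R5}. If ii) holds, then applying it to $\Hyp(\C)$ shows that every $\beta_\C$ is perfect, and iii) follows from Proposition~\ref{prop:beta}~ii). Since $\Hyp(\C)$ is idempotent complete whenever $\C$ is, the last assertion follows in the same way from Proposition~\ref{prop:beta}~i) and Theorem~\ref{thm:verdier}.
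\end{proof}

\section{Weighted limits and colimits}\label{sec:weights}

In this section we prove Theorem~\ref{thmB}. In \S\ref{sub:functors} we determine which functors between Poincaré shapes preserve the dualities, and show that preservation of duality can be detected by the Poincaré property of an auxiliary object. The theorem follows in \S\ref{sub:weights} by testing on suitable diagrams.

\subsection{Duality preserving functors}\label{sub:functors}

A functor $\alpha$ for which all $\I_{i/}\to\I'_{\alpha(i)/}$ are cofinal is cell-like. The next result turns this sufficient criterion of \cite[6.3.18]{CDH} into a characterisation.

\begin{proposition}\label{prop:functors}
For a functor $\alpha\colon\I\to\I'$ between Poincaré shapes the following are equivalent:
\begin{enumerate}
\item $\alpha$ is cell-like;
\item $\alpha^*\colon\bE^{\I'}\to\bE^\I$ is a Poincaré functor for every $\bE\in\Catp$;
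\item $\one_\I\to\one_{\I'}$ is a Poincaré functor.
\end{enumerate}
\end{proposition}

\begin{proof}
First, $\alpha$ is cell-like if and only if
\begin{equation}\label{eq:comparison}
\colim_{\I_{i/}}\alpha^*F\longrightarrow\colim_{\I'_{\alpha(i)/}}F
\end{equation}
is an equivalence for all $i$ and all $F\in\Sp^{\I'}$. Indeed, the definition says this for discrete $F$. It follows for bounded $F$ by exactness, for bounded below $F$ because colimits preserve connectivity, and in general by writing $F=\colim_n\tau_{\geq-n}F$.

Let $\bE=(\C,\QF)$. By \eqref{eq:VC} and Proposition~\ref{prop:finite}, $\V_\C\varphi$ takes values in $\C$, so the duality of $\bE^\I$ is $\varphi\mapsto\D\circ\V_\C\varphi$. The same holds for $\I'$. The map on bilinear parts induced by $\alpha^*$ is restriction of limits. Hence the transformation $\tau$ of $\alpha^*$, evaluated at $\varphi\colon\I'\to\C$ and $i\in\I$, is the image under $\D$ of the canonical map
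\[
\colim_{\I_{i/}}\alpha^*\varphi\longrightarrow\colim_{\I'_{\alpha(i)/}}\varphi,
\]
the colimits being formed in $\Ind(\C)$. Applying $\hom(x,-)$ for $x\in\C$ turns this map into \eqref{eq:comparison} for $F=\hom(x,\varphi(-))$. So i) implies ii). Every $F$ is of this form when $\bE$ is the hyperbolic $\infty$-category on the $\lambda$-compact spectra, for $\lambda$ large. So ii) implies i).

By \ref{R2} and \ref{R5}, iii) implies ii). Conversely, apply ii) with $\bE=\one_{\I'}$. The Poincaré functor $\Funx(\one_{\I'},\one_{\I'})\to\Funx(\one_\I,\one_{\I'})$ sends the identity to a Poincaré object, and this is iii).
\end{proof}

Let $\Lambda=(0\leftarrow01\to1)$ be the face poset of $\Delta^1$. It is a Poincaré shape, and the inclusion of $\{0\}$ is cell-like. For a hermitian functor $f\colon\bA\to\bB$ put
\[
\mathbf P(f)=\bA\times_\bB\bB^\Lambda,
\]
where the pullback is formed in $\Cath$ along evaluation at $0$.

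\begin{lemma}\label{lem:path}
Let $f\colon\bA\to\bB$ be a hermitian functor between Poincaré $\infty$-categories. If $\mathbf P(f)$ is a Poincaré $\infty$-category, then $f$ is a Poincaré functor.
\end{lemma}

\begin{proof}
An object of $\mathbf P(f)$ consists of an object $x$ of $\bA$ and a span $fx\leftarrow w\to y$ in $\bB$. We denote it by $(x,w,y)$. By \ref{R1} and \ref{R3}, the bilinear part at $(x,w,y)$ and $(x',w',y')$ is
\[
\hom(x,\D x')\times_{\hom(w,\D w')}\hom(y,\D y').
\]
As a functor of $(x,w,y)$ this is represented by
\[
\D(x',w',y')=\big(\D x',\ f\D x'\times_{\D w'}\D y',\ \D y'\big),
\]
where the pullback uses $f\D x'\xrightarrow{\tau}\D fx'\to\D w'$. Consequently $\D(x,0,0)=(\D x,f\D x,0)$ and
\[
\D\D(x,0,0)\simeq\big(\D\D x,\ \fib[\tau\colon f\D\D x\to\D f\D x],\ 0\big).
\]
If $\mathbf P(f)$ is Poincaré, this object is equivalent to $(x,0,0)$. So $\tau$ is an equivalence at every $\D x$, and hence at every object.
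\end{proof}

\subsection{Classification of weights}\label{sub:weights}

Let $W\colon\J\to\Cat$. For $X\colon\J\to\Cath$, the \emph{weighted limit} $\lim^WX$ is the end of $(j,k)\mapsto X(k)^{W(j)}$. For $X\colon\J^\op\to\Cath$, the \emph{weighted colimit} $\colim^WX$ is the coend of $(j,k)\mapsto X(k)_{W(j)}$. By \ref{R3} and \ref{R5},
\begin{align}
\Map(\bE,\lim\nolimits^WX)&\simeq\Nat\big(W,\Funh(\bE,X(-))\big),\label{eq:weighted1}\\
\Funx(\colim\nolimits^WX,\bE)&\simeq\lim\nolimits^W\Funx(X(-),\bE).\label{eq:weighted2}
\end{align}
The functor $\lim^W$ commutes with limits and with cotensors.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume iii). By Theorem~\ref{thmA} and Proposition~\ref{prop:functors}, $j\mapsto\one_{W(j)}$ is a diagram in $\Catp$. By \ref{R2} and \ref{R5}, the bifunctors whose end and coend define $\lim^WX$ and $\colim^WX$ then take values in $\Catp$, functorially in $X$. Now \ref{R1} gives i), ii) and the final assertion.

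Assume ii). For $\bE\in\Catp$ and $j\in\J$ consider the diagram
\[
R_j\colon\J\to\Catp,\qquad R_j(k)=\bE^{\Map(k,j)} .
\]
It takes values in $\Catp$ because cotensors with spaces are limits. By \eqref{eq:weighted1} and the universal property of right Kan extension along $\{j\}\to\J$, we have $\lim^WR_j\simeq\bE^{W(j)}$, naturally in $j$. So $W(j)$ is a Poincaré shape by Theorem~\ref{thmA}.

An arrow $u\colon j\to j'$ induces a map $R_{j'}\to R_j$ of diagrams in $\Catp$. Thus $R_u=R_{j'}\times_{R_j}(R_j)^\Lambda$ is again a diagram in $\Catp$, and
\[
\lim\nolimits^WR_u\simeq\mathbf P\big(W(u)^*\colon\bE^{W(j')}\to\bE^{W(j)}\big)
\]
is Poincaré. By Lemma~\ref{lem:path}, $W(u)^*$ is a Poincaré functor. As $\bE$ was arbitrary, $W(u)$ is cell-like by Proposition~\ref{prop:functors}. This proves iii).

Finally assume i). The preceding argument used ii) only for the diagrams $R_j$ and $R_u$. These are obtained by applying $\Funx(-,\bE)$ to the diagrams
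\[
L_j=\one_{\Map(-,j)}\qquad\text{and}\qquad L_{j'}\amalg_{L_j}(L_j)_\Lambda
\]
from $\J^\op$ to $\Catp$. Their weighted limits are therefore Poincaré by \eqref{eq:weighted2} and \ref{R2}, and iii) follows again.
\end{proof}

Lax and oplax limits are the limits weighted by slice categories. The two variances behave very differently.

\begin{corollary}\label{cor:lax}
The weight $i\mapsto\I_{i/}$ on $\I^\op$ satisfies the conditions of Theorem~\ref{thmB} if and only if every $\I_{i/}$ is a Poincaré shape. The weight $i\mapsto\I_{/i}$ on $\I$ satisfies them if and only if $\I$ is an $\infty$-groupoid.
\end{corollary}

\begin{proof}
The transition functors of the first weight are left fibrations. They induce equivalences on undercategories, and so are cell-like. For the second, let $t$ be a terminal object of a Poincaré shape. For every object $x$ we have $s^x(t)\simeq\int s^x\simeq T_x\neq0$, so $x\simeq t$. Hence $\I_{/i}$ is a Poincaré shape only if it is equivalent to a point, that is, only if every arrow to $i$ is invertible. If this holds for all $i$, the weight is constant with value a point.
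\end{proof}

\section{Examples}\label{sec:examples}

In this section we make the classification explicit. We treat ordinary categories in \S\ref{sub:ordinary}, and shapes with a single cell of positive dimension in \S\ref{sub:cones}.

\subsection{Ordinary categories}\label{sub:ordinary}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The second half of \ref{Ca} says that $\Aut(j)$ acts freely on $\Hom(i,j)$ for all $i,j$. Suppose that $\I$ is a Poincaré shape. By Proposition~\ref{prop:finite}, the module $\ZZ[\Hom(i,j)]$ is perfect over $\ZZ[\Aut(j)]$, and is zero for all but finitely many isomorphism classes of $j$. In particular it is finitely generated, so $\I_{i/}$ has finitely many isomorphism classes. If an automorphism $g\neq1$ fixed an arrow $i\to j$, then the trivial module $\ZZ$ over the finite cyclic group $\langle g\rangle$ would be a summand of a module of finite projective dimension, which is impossible. Thus Poincaré shapes satisfy \ref{Ca}. Since \ref{Cb} implies \ref{P1}, we may assume for both directions that \ref{Ca} and \ref{P1} hold. Then \ref{P3} holds too, because $\Hom(i,j)$ is a finite union of free orbits. It remains to show that \ref{P2} is equivalent to the condition on the $K_f$.

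Fix $i$ with $n=d(i)-1\geq0$, and let $L$ be a skeleton of $\partial i$. Given $f\colon i\to j$ and $f'\colon i\to j'$, each of the finitely many orbits of $\Aut(j')$ on $\Hom(j,j')$ contains at most one $u$ with $uf=f'$. So $L$ is a finite category in which every non-identity arrow lowers dimension. The non-degenerate simplices of its nerve are the chains $x_0\to\dots\to x_r$ of non-identity arrows. For $A\colon L\to\Ab$, the complexes
\[
C_r(L;A)=\bigoplus_{x_0\to\dots\to x_r}A(x_0),\qquad C^r(L;A)=\prod_{x_0\to\dots\to x_r}A(x_r)
\]
compute homology and cohomology. Up to sign, the cap product is given by the Alexander--Whitney formula
\[
(x_0\to\dots\to x_n)\cap\phi=\phi(x_0\to\dots\to x_r)\cdot(x_r\to\dots\to x_n).
\]
For an object $x=(f\colon i\to j)$ of $L$, let $\ZZ_x$ be the functor with value $\ZZ$ at $x$ and zero elsewhere. Its cochains live on the chains ending at $x$, and its chains on those starting at $x$. Hence
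\begin{equation}\label{eq:local}
H^r(L;\ZZ_x)\cong\widetilde H^{r-1}(K_f),\qquad H_r(L;\ZZ_x)\cong\widetilde H_{r-1}(\partial j).
\end{equation}

Assume \ref{P2}. The restriction to $L$ of $\pi_0s^j=\ZZ[\Iso(j,-)]$ has $\ZZ_x$ as a direct summand, so the cap product is an isomorphism for $\ZZ_x$. By \eqref{eq:local}, $K_f$ has the cohomology of a sphere of dimension $n-d(j)-1=d(i)-d(j)-2$. Its realisation has the homotopy type of a finite complex, so it is a homology sphere of that dimension.

Conversely, assume \ref{Cb}. Consider a chain $x_0\to\dots\to x_r$, where $x_t$ is an arrow $i\to j_t$, with underlying arrows $u_t\colon j_{t-1}\to j_t$. The chains containing it as a face arise by prolonging it at both ends and factoring its arrows. Its link in $|L|$ is thus homotopy equivalent to the join
\[
|K_{x_0}|\ast|K_{u_1}|\ast\dots\ast|K_{u_r}|\ast|\partial j_r|,
\]
which is a homology $(n-r-1)$-sphere. So $|L|$ is a compact polyhedral homology $n$-manifold with the homology of $S^n$. The fundamental class of such a space maps to a generator of every local homology group $H_n(|L|,|L|\setminus\{x\})$, see \cite[\S\S63--65]{Mun}.

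For a vertex $x$, local homology is computed by the complex of chains passing through $x$. This is the tensor product of the complex of chains ending at $x$ and the complex of chains starting at $x$. Both are finite complexes of free abelian groups with homology $\ZZ$ in a single degree. By the Alexander--Whitney formula, the cap product for $\ZZ_x$ is slant product with the image of the fundamental cycle in this tensor product. That image generates the homology, so the cap product is a chain homotopy equivalence for $\ZZ_x$, and hence for $\ZZ_x\otimes M$ with $M$ any abelian group. Every $A\colon L\to\Ab$ has a finite filtration with quotients $\ZZ_x\otimes A(x)$, and \ref{P2} follows.
\end{proof}

\begin{examples}\
\begin{enumerate}
\item The conditions of Theorem~\ref{thmC} depend only on the undercategories $\I_{i/}$. They hold whenever each of these is equivalent to the face poset of a simplex. So the opposite of the category of simplices of any semisimplicial set is a Poincaré shape, with no finiteness hypothesis. So are $\Delta_{\mathrm{inj}}^\op$ and the opposite of the category of non-empty finite sets and injections.
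\item By \ref{P1}, the classifying $\infty$-category of an $\mathrm E_1$-monoid is a Poincaré shape only if the monoid is a group. For $n\geq1$, neither $\Delta_{\leq n}$ nor its opposite is a Poincaré shape.
\end{enumerate}
\end{examples}

\subsection{Cones on spaces}\label{sub:cones}

Let $X$ be a non-empty space. In the cone $X^\triangleleft$, the boundary of the cone point is $X$ and all other boundaries are empty. Every local system on $X$ extends by zero to $X^\triangleleft$. So $X^\triangleleft$ satisfies \ref{P1} and \ref{P2} if and only if $X$ is a homology sphere satisfying Poincaré duality with all local coefficients. Condition \ref{P3} says that $\Sph$ is a finite $\Sph[\Omega_xX]$-module for all $x\in X$. For instance $(\mathrm B\ZZ)^\triangleleft$ is a Poincaré shape. It is an ordinary category violating \ref{Ca}, so the hypothesis on automorphisms in Theorem~\ref{thmC} cannot be omitted.

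\begin{example}\label{ex:two}
Let $\I$ have two objects $a,b$, with $\Map(a,b)=X$, no arrows $b\to a$, and contractible endomorphism spaces. Then $\partial a=X$, and only constant coefficients occur in \ref{P2}. By Lemma~\ref{lem:postnikov}, $\I$ is a Poincaré shape for \emph{every} homology sphere $X$.

Take $X=S^2\vee Y$, where $Y$ is the punctured Poincaré homology $3$-sphere, with fundamental group $\pi$ of order $120$. Then $H^0(X;\ZZ\pi)\cong\ZZ$, whereas $H_2(X;\ZZ\pi)$ contains $\ZZ\pi$. So $\I_{a/}=X^\triangleleft$ satisfies \ref{P1} but not \ref{P2}. Thus cotensors with $\I$ preserve Poincaré $\infty$-categories, although by Corollary~\ref{cor:lax} limits weighted by $i\mapsto\I_{i/}$ do not. The example also shows that \ref{P2} cannot be replaced by Poincaré duality for $\partial i$ with arbitrary coefficients, the kind of condition studied by Bianchi, Hilman, Kirstein and Kremer~\cite{BHKK}.
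\end{example}

\begin{example}\label{ex:swan}
Conditions \ref{P1} and \ref{P2} do not imply \ref{P3}. We use the following facts, due to Swan~\cite{Swa} and Wall~\cite[\S4]{Wal}; see also~\cite{DM}. Let $\pi$ be a finite subgroup of $S^3$, and let $r$ be prime to its order. There is a finitely dominated $3$-dimensional Poincaré complex $X_r(\pi)$, with fundamental group $\pi$ and universal cover homotopy equivalent to $S^3$, whose $k$-invariant in $H^4(\pi;\ZZ)\cong\ZZ/|\pi|$ is $r$ times that of $S^3/\pi$. Up to sign, its finiteness obstruction is the class of the ideal $(r,\sum_{g\in\pi}g)\subseteq\ZZ\pi$. For the quaternion group $Q_8$ and $r=3$, this class is non-zero in $\widetilde{\mathrm K}_0(\ZZ Q_8)$~\cite{Mar}.

Let $\pi$ be the binary icosahedral group and $X=X_{11}(\pi)$. As $\pi$ is perfect, $X$ is a homology $3$-sphere, and so $X^\triangleleft$ satisfies \ref{P1} and \ref{P2}. The covering of $X$ corresponding to a Sylow $2$-subgroup is $X_3(Q_8)$, since $11\equiv3$ modulo $8$. The chain complex of the universal cover of $X$, which is $\ZZ\pi\otimes_{\Sph[\Omega X]}\Sph$, is therefore not equivalent to a finite complex of finitely generated free $\ZZ\pi$-modules. Hence \ref{P3} fails. By Theorem~\ref{thmA}, cotensoring with $X^\triangleleft$ preserves idempotent complete Poincaré $\infty$-categories, but not all Poincaré $\infty$-categories.
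\end{example}

\end{document}
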